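\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\EE}{\mathscr E^G_X}

\begin{document}
\title[K-Homology for Non-proper Actions]{A Short Proof of the Homology Axioms for Topological K-Homology of Non-proper Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable discrete group. K.~Wang attached a localization algebra to every $G$-CW complex, proper or not, and proved that its $K$-theory is a $G$-equivariant homology theory with value $K_*(C_r^*(H))$ at $G/H$. We give a short, self-contained proof of this theorem, based on two observations. First, equivariant continuous control is a condition on the limit points of supports. This turns excision and additivity into isomorphisms of $C^*$-algebras and reduces exactness to a time-independent isometry. Second, the localization algebra is the mapping torus of the shift on an algebra of sequences. For sequences, homotopy invariance follows from a finite telescoping sum.
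\end{abstract}

\maketitle

\section{Introduction}

The Baum-Connes assembly map of a discrete group $G$ compares the equivariant $K$-homology of the classifying space for proper actions with $K_*(C^*_r(G))$. If the finite subgroups are to be replaced by a larger family, one needs a homology theory defined on all $G$-CW complexes. Davis and L\"uck \cite{DL} obtained such theories by homotopy theory. In algebraic $K$-theory, Bartels, Farrell, Jones and Reich \cite{BFJR} gave a concrete model based on equivariant continuous control, and Lenhardt \cite{Le} adapted this approach to $C^*$-categories. For proper actions there are models based on Yu's localization algebras \cite{Yu}, see \cite{WY1} and \cite{Ni}.

Wang \cite{Wa} combined localization algebras with equivariant continuous control. He defined groups $LK^G_*(X,A)$ for arbitrary actions and proved that they form an equivariant homology theory \cite[Theorem 2.8]{Wa}. His is the only proof of this theorem that we know of. It has three long steps.
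\begin{itemize}
\item Exactness uses a family of retractions depending on the time $t$, with covering isometries joined by rotations \cite[Lemma 3.9]{Wa}.
\item Excision is proved first for collared triads, through a notion of coarse excisiveness \cite[3.10--3.13]{Wa}. The general case then needs homotopy invariance.
\item Homotopy invariance uses excision and an Eilenberg swindle on a cone, whose speed has to be tuned and whose control has to be estimated \cite[Lemmas 3.14 and 3.15]{Wa}.
\end{itemize}

We prove the same theorem, for the same groups and induced maps, without these three steps and without using any result of \cite{Wa}. We first show that the control conditions only restrict the limit points of supports as $t\to\infty$. Excision then holds already for the $C^*$-algebras, by cutting with a projection, and exactness needs just one retraction, which is allowed to be discontinuous away from the subcomplex. For homotopy invariance, the five lemma lets us restrict to integer times. At time $k$ we divide a homotopy $h$ into $k$ steps. The finite sums
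\[
h_0\oplus h_{1/k}\oplus\dots\oplus h_{(k-1)/k}
\qquad\text{and}\qquad
h_{1/k}\oplus\dots\oplus h_{(k-1)/k}\oplus h_1
\]
are termwise close, so they agree in $K$-theory, and their common part cancels. In continuous time the number of summands could not grow in this way, which is the reason for passing to sequences.

Several of the tools are borrowed. Covering isometries and the rotation trick are standard \cite{HRY, HR}. The definition of induced maps and the swindle in Lemma \ref{point} are the ones used in \cite{Wa}. Lemma \ref{control} takes the place of \cite[Lemma 3.3]{BFJR} and \cite[Lemma 3.6]{Wa} and uses a similar subsequence argument. A metric-free propagation condition appears in \cite[Chapter 6]{WY1}, and our coordinates are close to the crossed product picture that Nishikawa \cite{Ni} uses for proper actions. Stacking the stages of a subdivided homotopy is familiar from \cite{Yu} and from quantitative $K$-theory \cite{OY}. Discretizing the time parameter is familiar from work on asymptotic morphisms and localization algebras \cite{Ma, WY2}. Our contribution is the way these devices are combined.

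Section \ref{basic} recalls the constructions and states the theorem. Section \ref{lemmas} contains the lemmas, and Section \ref{proof} deduces the theorem from them.

\section{Basic Constructions and Main Result}\label{basic}

The definitions in this section are those of \cite[Section 2]{Wa}, written in coordinates that suit our proof. We fix a countable discrete group $G$ and a separable infinite dimensional Hilbert space $\cH$, and write $\cK$ for the compact operators on $\cH$.

\subsection{The algebra $C^*(G\times X)$}
Let $X$ be a $G$-set and let $G$ act diagonally on $G\times X$. A bounded operator $T$ on $\bigoplus_{G\times X}\cH$ has a matrix $(T_{(g',x'),(g,x)})$. The algebra $C[G\times X]$ consists of the operators whose matrix is $G$-invariant, has compact entries, and is non-zero on only finitely many $G$-orbits of positions. Its norm closure is $C^*(G\times X)$.

The orbits of positions $((g',x'),(g,x))$ correspond bijectively to the triples
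\begin{equation}\label{coordinates}
(y',s,y)=\big((g')^{-1}x',\ (g')^{-1}g,\ g^{-1}x\big)\in X\times G\times X,
\end{equation}
and in these terms $(x',x)=g'\cdot(y',sy)$. For a set $Z$ put $\cH(Z)=\cH\otimes\ell^2(G)\otimes\ell^2(Z)$. We identify $\bigoplus_{G\times X}\cH$ with $\cH(X)$ by sending the summand at $(g,x)$ to $\cH\otimes\delta_g\otimes\delta_{g^{-1}x}$. Then $C[G\times X]$ becomes the $*$-algebra of finite sums
\begin{equation}\label{expansion}
T=\sum T(y',s,y)\otimes\rho(s)\otimes e_{y',y},\qquad T(y',s,y)\in\cK,
\end{equation}
where $\rho(s)\delta_g=\delta_{gs^{-1}}$ and the $e_{y',y}$ are matrix units. We write $\supp T$ for the finite set of triples with $T(y',s,y)\ne0$.

\subsection{The localization algebra $C^*_L(G\times X)$}
Now let $X$ be a $G$-space.

\begin{defn}\label{ecc}
$\EE$ is the collection of sets $E\subseteq X\times X\times[0,\infty)$ that are $G$-invariant, are symmetric in the first two variables, contain every $(x,x,t)$, and have the following property. Each $G_x$-invariant open neighborhood $U$ of a point $x$ contains a $G_x$-invariant open neighborhood $V$ of $x$ such that, for some $N>0$,
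\[
(x_1,x_2,t)\in E,\quad t>N,\quad x_1\in V\quad\Longrightarrow\quad x_2\in U.
\]
\end{defn}

Call a function $f$ with values in $C[G\times X]$ \emph{confined} if all the sets $\supp f(t)$ lie in one set $K\times S\times K$, with $K\subseteq X$ compact and $S\subseteq G$ finite.

\begin{defn}\label{localization}
$C_L[G\times X]$ is the set of bounded, uniformly continuous, confined functions $f\colon[0,\infty)\to C[G\times X]$ for which some $E\in\EE$ satisfies
\[
(y',s,y)\in\supp f(t)\quad\Longrightarrow\quad(y',sy,t)\in E.
\]
Let $A\subseteq X$ be $G$-invariant. Such an $f$ belongs to $C_L[G\times X;\langle A\rangle]$ if there are a compact $K\subseteq X$ and $E\in\EE$ such that, for every $(y',s,y)\in\supp f(t)$, some $a,a'\in A\cap K$ satisfy $(a,y,t),(a',y',t)\in E$. The closures of these sets in the supremum norm are $C^*_L(G\times X)$ and $C^*_L(G\times X;\langle A\rangle)$.
\end{defn}

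\begin{rem}\label{countable}
Since $E$ and $A$ are $G$-invariant, \eqref{coordinates} translates the conditions of \cite[Definitions 2.4 and 2.6]{Wa} into those above, with one exception: \cite{Wa} also asks that only a countable invariant subset of $X$ be involved in $f$. This is automatic. The coefficients of $f$ are continuous in $t$, so $\bigcup_t\supp f(t)$ equals the union over rational $t$ and is countable.
\end{rem}

\subsection{The equivariant $K$-homology theory $LK^G_*$}
For a $G$-CW pair $(X,A)$, the second closure is an ideal in the first (see Lemma \ref{comparison}), and one sets
\[
LK^G_*(X,A)=K_*\big(C^*_L(G\times X)/C^*_L(G\times X;\langle A\rangle)\big).
\]
The ideal is zero when $A=\emptyset$, and then we write $LK^G_*(X)$.

\begin{thm}[{Wang \cite[Theorem 2.8]{Wa}}]\label{main}
For every countable discrete group $G$, the groups $LK^G_*$ form a $G$-equivariant homology theory with $G$-compact supports on $G$-CW pairs. In detail:
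\begin{enumerate}
\item Functoriality: continuous $G$-maps of pairs $\phi$ induce homomorphisms $\phi_*$, compatibly with identities and composition.
\item Exactness: each pair $(X,A)$ has a natural six-term exact sequence
\[
\cdots\to LK^G_*(A)\to LK^G_*(X)\to LK^G_*(X,A)\xrightarrow{\ \partial\ }LK^G_{*-1}(A)\to\cdots
\]
whose unlabelled maps are induced by inclusions.
\item $G$-homotopy invariance: $G$-homotopic maps of pairs induce the same homomorphism.
\item Excision: if $X$ is the union of $G$-subcomplexes $A$ and $B$, then inclusion induces $LK^G_*(A,A\cap B)\cong LK^G_*(X,B)$.
\item Additivity: for any family of $G$-CW complexes $X_\alpha$, the inclusions induce $\bigoplus_\alpha LK^G_*(X_\alpha)\cong LK^G_*(\coprod_\alpha X_\alpha)$.
\item Value at $G/H$: for each subgroup $H<G$ we have $LK^G_*(G/H)\cong K_*(C^*_r(H))$. For $H=G$ this computes the value at a point.
\end{enumerate}
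\end{thm}

\section{Lemmas}\label{lemmas}

From now on $X$ and $Y$ are $G$-CW complexes, and subcomplexes named in a pair are $G$-invariant. We use two facts from topology. A compact subset of a CW complex lies in a finite subcomplex, and for a CW pair $(X,A)$ the space $X\times\{0\}\cup A\times[0,1]$ is a retract of $X\times[0,1]$ \cite[Propositions A.1 and 0.16]{Ha}. From $K$-theory we use the six-term sequence, homotopy invariance, stability, continuity under inductive limits, and the formula $(\alpha+\beta)_*=\alpha_*+\beta_*$ for homomorphisms with orthogonal images \cite[Chapter 4]{HR}.

\subsection{Continuous control on compact sets}

\begin{lem}\label{metric}
There is a $G$-invariant metric $d$ on $X$ whose open balls are open in $X$ and for which each orbit is uniformly discrete. In particular, $d$ induces the given topology on every compact subset.
\end{lem}

\begin{proof}
As $G$ is discrete, $X$ is an ordinary CW complex whose open cells $c$ are permuted by $G$ and have characteristic maps with $\Phi_{gc}=g\Phi_c$. For an $n$-cell $c$ we define a continuous map $u_c\colon X\to\mathbb R\times\mathbb R^n$. On the $n$-skeleton, put $u_c(\Phi_c(z))=(1-|z|)(1,z)$, and $u_c=0$ outside $c$. Extend over the higher cells $b$, by induction on dimension, through
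\[
u_c(\Phi_b(\lambda z))=\lambda\,u_c(\Phi_b(z)),\qquad |z|=1,\quad 0\le\lambda\le1.
\]
Then $u_{gc}(gx)=u_c(x)$, and $u_c$ vanishes on every subcomplex not containing $c$. Hence
\[
d(x,x')=\max_c|u_c(x)-u_c(x')|
\]
is an invariant pseudometric, and $d(x,\cdot)$ is continuous on each finite subcomplex, hence on $X$.

Let $x$ lie in the $n$-cell $c$. The map $u_c$ is injective and nowhere zero on $c$, and it vanishes on the rest of the $n$-skeleton. So $d(x,x')>0$ for every other point $x'$ of that skeleton, and by symmetry $d$ is a metric. If $gx\neq x$, then $gc\ne c$, and so $d(x,gx)\ge|u_c(x)|>0$.
\end{proof}

\begin{lem}\label{control}
Let $K\subseteq X$ be compact and $R\subseteq K\times K\times[0,\infty)$. Then $R$ is contained in a member of $\EE$ if and only if
\begin{equation}\label{diagonal}
(x_n,x_n',t_n)\in R,\quad t_n\to\infty,\quad (x_n,x_n')\to(x,x')\quad\Longrightarrow\quad x=x'.
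\end{equation}
\end{lem}

\begin{proof}
Suppose $R\subseteq E\in\EE$, and take a sequence as in \eqref{diagonal}. Definition \ref{ecc}, applied to the ball $U=B_\epsilon(x)$, gives $x_n'\in U$ for large $n$. So $d(x,x')\le\epsilon$ for every $\epsilon>0$.

Conversely, assume \eqref{diagonal}. Let $E$ be the smallest symmetric invariant set containing $R$ and all $(x,x,t)$. By compactness of $K$ and invariance of $d$, the distance $d(x_1,x_2)$ tends to $0$ as $t\to\infty$, uniformly for $(x_1,x_2,t)\in E$. Let $U$ be a $G_x$-invariant open neighborhood of $x$. It suffices to find $\delta>0$ with $B_{2\delta}(x)\cap GK\subseteq U$. Indeed, $V=U\cap B_\delta(x)$ is then as in Definition \ref{ecc}, since off the diagonal $E$ involves only points of $GK$.

If there is no such $\delta$, choose $y_n\in K$ and $g_n\in G$ with $g_ny_n\notin U$ and $d(g_ny_n,x)\to0$. We may assume $y_n\to y$, and then $d(g_n^{-1}x,y)\to0$. The orbit of $x$ is uniformly discrete, so $g_n^{-1}x=y$ for large $n$. As $U$ is $G_x$-invariant, the sets $g_n^{-1}U$ for these $n$ are one and the same open neighborhood of $y$. This neighborhood eventually contains $y_n$, a contradiction.
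\end{proof}

\begin{lem}\label{retraction}
If $(X,A)$ is a pair with $A\ne\emptyset$, there is a function $r\colon X\to A$ that is the identity on $A$, is continuous at each point of $A$, and maps compact sets into compact sets.
\end{lem}

\begin{proof}
Restrict a retraction of $X\times[0,1]$ onto $X\times\{0\}\cup A\times[0,1]$ to $X\times\{1\}$, and call its components $q$ and $\lambda$. The open set $\{\lambda>0\}$ contains $A$ and is mapped into $A$ by $q$. Let $r=q$ on this set, and let $r$ be a constant $a_0\in A$ elsewhere. Then $r(K)\subseteq(q(K)\cap A)\cup\{a_0\}$ for every $K$.
\end{proof}

\subsection{The algebras $L(X|A)$ and $D(X,A)$}

\begin{defn}\label{limit}
A \emph{limit triple} of a confined function $f$ is the limit in $X\times G\times X$ of a convergent sequence $z_n\in\supp f(t_n)$ with $t_n\to\infty$. For a pair $(X,A)$ put
\[
\Gamma_A=\{(sa,s,a)\mid s\in G,\ a\in A\}.
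\]
Let $L[X|A]$ be the set of bounded, uniformly continuous, confined functions $[0,\infty)\to C[G\times X]$ all of whose limit triples lie in $\Gamma_A$, and let $L(X|A)$ be its closure. We abbreviate $L[X]=L[X|X]$ and $L(X)=L(X|X)$.
\end{defn}

By Lemma \ref{metric}, every sequence of triples in the supports of a confined function has a convergent subsequence. We will pass to such subsequences freely.

\begin{lem}\label{comparison}
$L(X)$ is a $C^*$-algebra and $L(X|A)$ is an ideal in it. Moreover:
\begin{enumerate}
\item $L[X]=C_L[G\times X]$;
\item $L[X|A]=C_L[G\times X;\langle A\rangle]$ if $A\neq\emptyset$;
\item $L(X|\emptyset)=C_0([0,\infty),C^*(G\times X))$, whose $K$-theory is zero.
\end{enumerate}
\end{lem}

\begin{proof}
A limit triple of $f+f'$ is one of $f$ or of $f'$. Taking adjoints replaces $(y',s,y)$ by $(y,s^{-1},y')$. A limit triple of $f'f$ has the form $(y'',s's,y)$, where $(y'',s',y')$ and $(y',s,y)$ are limit triples of $f'$ and $f$. Since $A$ is invariant, the first assertion follows.

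(1) Apply Lemma \ref{control} to $\{(y',sy,t)\mid(y',s,y)\in\supp f(t)\}$. Condition \eqref{diagonal} for this set says that the limit triples of $f$ lie in $\Gamma_X$.

(2) Let $f\in C_L[G\times X;\langle A\rangle]$, and let $(y_n',s_n,y_n)\in\supp f(t_n)$ converge to a limit triple $(sy,s,y)$. Choose $a_n\in A\cap K$ with $(a_n,y_n,t_n)\in E$. By Lemma \ref{control}, a subsequence of $a_n$ converges to $y$, so $y\in A$. Conversely, let $f\in L[X|A]$ and take $a=r(y)$, $a'=r(y')$, with $r$ as in Lemma \ref{retraction}. The set of all $(a,y,t)$ and $(a',y',t)$ with $(y',s,y)\in\supp f(t)$ satisfies \eqref{diagonal}, because $y$ and $y'$ accumulate only in $A$ as $t\to\infty$. So Lemma \ref{control} supplies the required $E$.

(3) A confined function has no limit triples exactly when it vanishes for large $t$. Piecewise linear functions of this kind are dense in $C_0([0,\infty),C^*(G\times X))$, which is a contractible $C^*$-algebra.
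\end{proof}

Put $D(X,A)=L(X)/L(X|A)$. By the lemma we may identify
\begin{equation}\label{identification}
LK^G_*(X,A)=K_*(D(X,A)),\qquad LK^G_*(X)=K_*(L(X))=K_*(D(X,\emptyset)),
\end{equation}
the last identification being induced by the quotient map.

For any subset $Z\subseteq X$, let $P_Z$ be the projection onto $\cH(Z)$. The contraction $f\mapsto P_ZfP_Z$ only deletes terms from \eqref{expansion}, so it maps $L[X|A]$ into itself. Therefore $L_Z(X|A):=P_ZL(X|A)P_Z$ is the closure of $P_ZL[X|A]P_Z$, and it equals $L_Z(X)\cap L(X|A)$. If $Z$ is a $G$-subcomplex, then $Z$ is closed and $\Gamma_Z\cap\Gamma_A=\Gamma_{Z\cap A}$, so $L_Z(X|A)=L(Z|Z\cap A)$. Consequently
\begin{equation}\label{injective}
D(Z,Z\cap A)\longrightarrow D(X,A)\quad\text{is injective for every $G$-subcomplex $Z$.}
\end{equation}

\subsection{A $K$-theory lemma}

\begin{lem}\label{rotation}
Let $\pi$ be a representation of a $C^*$-algebra $\mathcal A$ on a Hilbert space $\mathcal E$, and let $\mathcal B$ be a $C^*$-algebra of operators on a Hilbert space $\mathcal F$. Let $U_0,U_1\colon\mathcal E\to\mathcal F$ be isometries with $U_p\pi(\mathcal A)U_q^*\subseteq\mathcal B$ for all $p,q\in\{0,1\}$. Then the homomorphisms $\Ad U_p\circ\pi\colon\mathcal A\to\mathcal B$, $p=0,1$, agree on $K$-theory. If all four maps $U_p\pi(\cdot)U_q^*$ carry a given ideal of $\mathcal A$ into a given ideal of $\mathcal B$, the same holds for the induced homomorphisms of quotients.
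\end{lem}

\begin{proof}
Conjugate $\pi$ by the column isometries $\binom{\cos\theta\,U_0}{\sin\theta\,U_1}$, $0\le\theta\le\pi/2$. This is a homotopy of homomorphisms $\mathcal A\to M_2(\mathcal B)$ that respects the ideals. It joins $\Ad U_0\circ\pi$, placed in one diagonal corner, to $\Ad U_1\circ\pi$, placed in the other.
\end{proof}

When applying this lemma to algebras of functions, we let the functions act pointwise on a direct sum of Hilbert spaces indexed by the time parameter.

\subsection{Induced maps}
Call a function $\phi\colon(X,A)\to(Y,B)$ \emph{admissible} if it maps compact sets into compact sets, is continuous at each point of $A$, and restricts to a $G$-map $A\to B$. Away from $A$ it need not be continuous or equivariant. Composites of admissible functions are admissible.

Let $\Lambda\subseteq X$ be countable. An isometry $V\colon\cH(\Lambda)\to\cH(Y)$ \emph{covers} $\phi$ if it has the form
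\[
V=\sum_{y\in\Lambda}v_y\otimes1\otimes e_{\phi(y),y},\qquad v_y\in B(\cH).
\]
To obtain one, take for the $v_y$ isometries with mutually orthogonal ranges. If $V$ and $W$ cover $\phi$ and $\psi$, and $T=P_\Lambda TP_\Lambda\in C[G\times X]$, then $VTW^*\in C[G\times Y]$ and
\begin{equation}\label{support}
\supp(VTW^*)\subseteq\{(\phi(y'),s,\psi(y))\mid(y',s,y)\in\supp T\}.
\end{equation}

\begin{lem}\label{induced}
Covering isometries assign to each admissible $\phi\colon(X,A)\to(Y,B)$ a homomorphism
\[
\phi_*\colon K_*(L(X|A))\longrightarrow K_*(L(Y|B))
\]
that depends only on $\phi|_A$. The assignment is functorial, and an inclusion of subcomplexes induces the same map as the corresponding inclusion of algebras. A continuous $G$-map of pairs induces, functorially, a map between the six-term sequences of the extensions
\begin{equation}\label{extension}
0\longrightarrow L(X|A)\longrightarrow L(X)\longrightarrow D(X,A)\longrightarrow0.
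\end{equation}
\end{lem}

\begin{proof}
Let $\phi$ and $\psi$ be admissible and equal on $A$, and let $V$ and $W$ cover them on $\Lambda$. For $f\in P_\Lambda L[X|A]P_\Lambda$, the function $VfW^*$ is bounded, uniformly continuous and confined. By \eqref{support}, each of its limit triples is a limit of triples $(\phi(y_n'),s,\psi(y_n))$ with $(y_n',s,y_n)\to(sa,s,a)\in\Gamma_A$. It therefore equals $(s\phi(a),s,\phi(a))\in\Gamma_B$. Thus
\[
V\,L_\Lambda(X|A)\,W^*\subseteq L(Y|B).
\]
By Lemma \ref{rotation}, $\Ad V$ induces a map $K_*(L_\Lambda(X|A))\to K_*(L(Y|B))$ depending only on $\phi|_A$.

These maps are compatible as $\Lambda$ grows, since a covering isometry restricts to a covering isometry. By Remark \ref{countable}, $L(X|A)$ is the inductive limit of the $L_\Lambda(X|A)$, so together they define $\phi_*$. A composite of covering isometries covers the composite function, and an inclusion is covered by taking all $v_y=1$. This proves the second assertion.

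A continuous $G$-map of pairs is also admissible as a map $(X,X)\to(Y,Y)$. Hence $\Ad V$ is a morphism of extensions, and Lemma \ref{rotation} applies to the quotients as well. Since $D(X,A)$ is the inductive limit of the algebras $L_\Lambda(X)/L_\Lambda(X|A)$, the last assertion follows in the same way.
\end{proof}

\subsection{The sequence algebra $Q(X)$}
Let $Q[X]$ be the $*$-algebra of bounded confined sequences $f\colon\{1,2,\dots\}\to C[G\times X]$ whose limit triples lie in $\Gamma_X$. Let $Q(X)$ be its closure in the supremum norm, and put $Q_\Lambda(X)=P_\Lambda Q(X)P_\Lambda$. The proof of Lemma \ref{induced} applies word for word to sequences. So $K_*(Q(X))$ is a functor of $X$, and inclusions of subcomplexes act through inclusions of algebras.

\begin{lem}\label{torus}
There is an exact sequence, natural for inclusions of $G$-subcomplexes,
\[
0\longrightarrow C_0\big((0,1),Q(X)\big)\longrightarrow L(X)\longrightarrow Q(X)\longrightarrow0.
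\]
\end{lem}

\begin{proof}
Let $(\sigma f)(k)=f(k+1)$ be the shift on $Q(X)$, and consider its mapping torus
\[
\mathcal T=\{F\in C([0,1],Q(X))\mid F(1)=\sigma F(0)\}.
\]
For $f\in L[X]$ put $F(\tau)(k)=f(k-1+\tau)$. Uniform continuity of $f$ makes $F$ continuous, so $f\mapsto F$ extends to an isometric homomorphism $L(X)\to\mathcal T$.

Suppose $F\in\mathcal T$ is piecewise linear with finitely many vertices, all in $Q[X]$. Then the same formula defines a bounded Lipschitz function $f$. The support of $f(k-1+\tau)$ lies in the union of the supports of the $k$-th terms of the vertices, so $f\in L[X]$. Such $F$ are dense in $\mathcal T$, because $Q[X]$ is dense in $Q(X)$ and $\sigma$ preserves it. Hence $L(X)\cong\mathcal T$. Finally, evaluation at $0$ maps $\mathcal T$ onto $Q(X)$, with kernel $C_0((0,1),Q(X))$.
\end{proof}

\begin{lem}\label{telescope}
If $h\colon X\times[0,1]\to Y$ is a $G$-homotopy, then $h_0$ and $h_1$ induce the same map $K_*(Q(X))\to K_*(Q(Y))$.
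\end{lem}

\begin{proof}
It suffices to work on $Q_\Lambda(X)$ for a countable $\Lambda\subseteq X$. Choose isometries $v_{y,\tau}$ of $\cH$ with mutually orthogonal ranges, indexed by $y\in\Lambda$ and rational $\tau\in[0,1]$. They give isometries $V_\tau$ covering $h_\tau$, again with mutually orthogonal ranges. For $p,q\in\{0,1\}$ put
\[
\beta_{pq}(f)(k)=\sum_{j=0}^{k-1}V_{(j+p)/k}\,f(k)\,V_{(j+q)/k}^*.
\]
Then $\beta_{pq}(f)=U_p\pi(f)U_q^*$, where $\pi(f)(k)$ is the direct sum of $k$ copies of $f(k)$ and $U_p(k)$ is the row isometry $(V_{p/k},\dots,V_{(k-1+p)/k})$. In particular $\|\beta_{pq}(f)\|\le\|f\|$.

Let $f\in P_\Lambda Q[X]P_\Lambda$. By \eqref{support}, each triple in $\supp\beta_{pq}(f)(k)$ has the form
\[
\big(h(y',\tau'),\ s,\ h(y,\tau)\big),\qquad (y',s,y)\in\supp f(k),\quad|\tau'-\tau|\le1/k.
\]
So $\beta_{pq}(f)$ is confined, and its limit triples have the form $(h(sy,\tau),s,h(y,\tau))$, which lies in $\Gamma_Y$. Thus $\beta_{pq}$ maps $Q_\Lambda(X)$ into $Q(Y)$, and Lemma \ref{rotation} gives $(\beta_{00})_*=(\beta_{11})_*$.

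On the other hand, there are orthogonal decompositions
\[
\beta_{00}=\Ad V_0+\mu,\qquad\beta_{11}=\mu+\Ad V_1,\qquad
\mu(f)(k)=\sum_{j=1}^{k-1}V_{j/k}f(k)V_{j/k}^*,
\]
into homomorphisms $Q_\Lambda(X)\to Q(Y)$. Cancelling $\mu_*$ gives $(\Ad V_0)_*=(\Ad V_1)_*$.
\end{proof}

\subsection{The localization algebra of a point}
For a subgroup $H<G$, the operators $\rho(s)$, $s\in H$, generate a copy of $C^*_r(H)$. Let $\cM$ be the closure of the algebra of finite sums $\sum_{s\in H}f_s\otimes\rho(s)$, where the $f_s\colon[0,\infty)\to\cK$ are bounded and uniformly continuous.

\begin{lem}\label{point}
Evaluation at $0$ induces $K_*(\cM)\cong K_*(\cK\otimes C^*_r(H))$.
\end{lem}

\begin{proof}
Evaluation is split by the constant functions, so we must show that its kernel $\cM_0$ has zero $K$-theory. The finite sums vanishing at $0$ are dense in $\cM_0$. Extend elements of $\cM_0$ by zero to negative $t$. By uniform continuity, the translation $(\kappa f)(t)=f(t-1)$ is homotopic to the identity of $\cM_0$.

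Choose isometries $w_0,w_1,\dots$ of $\cH$ with $\sum w_nw_n^*=1$, and put
\[
(\Sigma f)(t)=\sum_{n\ge0}w_n\,f(t-n)\,w_n^*.
\]
This orthogonal sum is finite for each $t$. It does not increase the norm, the modulus of continuity, or the set of group elements that occur. So $\Sigma$ is an endomorphism of $\cM_0$. With the isometry $w=\sum w_{n+1}w_n^*$ we have an orthogonal decomposition
\[
\Sigma=\Ad w_0+\Ad w\circ\Sigma\circ\kappa.
\]
By Lemma \ref{rotation}, $\Ad w_0$ and $\Ad w$ induce the identity on $K$-theory. Hence $\Sigma_*=\id+\Sigma_*$, and $K_*(\cM_0)=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the identifications \eqref{identification} throughout.

\medskip\noindent
(1) Functoriality: this is the last assertion of Lemma \ref{induced}.

\medskip\noindent
(2) Exactness: by the six-term sequence of \eqref{extension} and Lemma \ref{induced}, it suffices to show that the inclusion $i\colon(A,A)\to(X,A)$ induces an isomorphism $K_*(L(A))\to K_*(L(X|A))$. If $A=\emptyset$, both groups are zero. Otherwise the function $r\colon(X,A)\to(A,A)$ of Lemma \ref{retraction} is admissible. Both $ri$ and $ir$ are the identity on $A$, so $r_*$ is inverse to $i_*$ by Lemma \ref{induced}.

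\medskip\noindent
(3) $G$-homotopy invariance: let $i_0,i_1\colon X\to X\times[0,1]$ be the end inclusions. Since $i_0$ is a $G$-homotopy equivalence, Lemma \ref{telescope} shows that the inclusion $Q(X)\to Q(X\times[0,1])$ it defines is an isomorphism on $K$-theory. By Lemma \ref{torus} and the five lemma, $i_0$ induces an isomorphism $LK^G_*(X)\to LK^G_*(X\times[0,1])$. The same applies to $A$. By (2) and the five lemma,
\[
(i_0)_*\colon LK^G_*(X,A)\longrightarrow LK^G_*(X\times[0,1],A\times[0,1])
\]
is an isomorphism. The projection to $(X,A)$ is left inverse to both $i_0$ and $i_1$, so $(i_0)_*=(i_1)_*$. Composing with a homotopy proves (3).

\medskip\noindent
(4) Excision: we show that $D(A,A\cap B)\to D(X,B)$ is an isomorphism of $C^*$-algebras. It is injective by \eqref{injective}. Let $f\in L[X]$. Every triple $(y',s,y)$ in a support of $f-P_AfP_A$ has $y$ or $y'$ outside $A$, hence in $B$. Since $B$ is closed, every limit triple also has $y$ or $y'$ in $B$. A limit triple satisfies $y'=sy$, so it lies in $\Gamma_B$. Thus $f-P_AfP_A\in L[X|B]$, while $P_AfP_A\in L[A]$. The homomorphism has dense image and is therefore onto.

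\medskip\noindent
(5) Additivity: let $X=\coprod_\alpha X_\alpha$. By \eqref{injective}, the algebras $D(X_\alpha,\emptyset)$ embed in $D(X,\emptyset)$, and their images are mutually orthogonal. An element $f\in L[X]$ is confined, so it involves only finitely many $X_\alpha$. The two ends of a limit triple $(sy,s,y)$ lie in the same open set $X_\alpha$, so $f-\sum_\alpha P_{X_\alpha}fP_{X_\alpha}$ has no limit triples. Hence $\bigoplus_\alpha D(X_\alpha,\emptyset)\cong D(X,\emptyset)$, and (5) follows on taking $K$-theory.

Similarly, each $f\in L[X]$ lies in $L[Z]$ for some $G$-compact subcomplex $Z$. By \eqref{injective}, $D(X,A)$ is the inductive limit of the algebras $D(Z,Z\cap A)$ over such $Z$. So the theory has $G$-compact supports.

\medskip\noindent
(6) Value at $G/H$: let $X=G/H$, let $o$ be the coset $H$, and write $L_o=L_{\{o\}}(X)$. Choose $\gamma_y\in G$ with $\gamma_yo=y$, and isometries $v_y$ of $\cH$ with mutually orthogonal ranges, for $y$ in the countable set $X$. Then
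\[
V=\sum_{y\in X}v_y\otimes\rho(\gamma_y^{-1})\otimes e_{o,y}
\]
is an isometry of $\cH(X)$ into $\cH(\{o\})$. Left multiplication by $V$ changes a triple $(y',s,y)$ into $(o,\gamma_{y'}^{-1}s,y)$. This operation preserves $\Gamma_X$, and confined functions on the discrete space $X$ involve only finitely many triples. Therefore
\[
V L(X)\subseteq L(X),\qquad V L(X)V^*\subseteq L_o,\qquad VL_o\subseteq L_o.
\]
Apply Lemma \ref{rotation} with $U_0=1$ and $U_1=V$, first on $L(X)$ and then on $L_o$. It shows that $\Ad V\colon L(X)\to L_o$ and the inclusion $L_o\to L(X)$ are mutually inverse on $K$-theory.

The triple $(o,s,o)$ lies in $\Gamma_X$ exactly when $s\in H$. So $L_o$ is the closure of the finite sums $\sum_{s\in G}f_s\otimes\rho(s)$ in which the $f_s\colon[0,\infty)\to\cK$ are bounded and uniformly continuous, and $f_s$ vanishes for large $t$ whenever $s\notin H$. That is, $L_o=\cM+\cJ$ for the ideal
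\[
\cJ=C_0\big([0,\infty),\cK\otimes C^*_r(G)\big).
\]
Both $\cJ$ and $\cM\cap\cJ=C_0([0,\infty),\cK\otimes C^*_r(H))$ are contractible, and $L_o/\cJ\cong\cM/(\cM\cap\cJ)$. Together with Lemma \ref{point}, this gives
\[
LK^G_*(G/H)\cong K_*(L_o)\cong K_*(\cM)\cong K_*(C^*_r(H)).\qedhere
\]
\end{proof}

\end{document}
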